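\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\ltlex}{<_{\mathrm{lex}}}
\newcommand{\lelex}{\leqslant_{\mathrm{lex}}}
\newcommand{\gtlex}{>_{\mathrm{lex}}}
\newcommand{\gelex}{\geqslant_{\mathrm{lex}}}
\newcommand{\ltstr}{<_{\mathrm{str}}}

\begin{document}

\title[Factorization in transfinite Lyndon words]
      {A short proof of the factorization\\ in transfinite Lyndon words}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Lyndon words, ordinals, factorization}

\begin{abstract}
  In this paper, we give a short proof of a theorem of Boasson and Carton:
  every transfinite word is, in exactly one way, the product of a densely
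  non-increasing sequence of Lyndon words.  The factors are found from left
  to right.  Each one is the shortest prefix of the remaining word having a
  power lexicographically at least as large as that word.  Existence and
  uniqueness both follow from this rule.  The proof is self-contained and
  applies to words of any ordinal length.
\end{abstract}

\maketitle

\section{Introduction}

A non-empty finite word is a Lyndon word~\cite{Lyndon54}, or a \emph{prime}
word, when it comes before all its proper suffixes in the lexicographic
ordering.  The second name reflects the theorem of Chen, Fox and
Lyndon~\cite{CFL58}, by which a finite word splits in exactly one way into a
non-increasing sequence of such words (see~\cite[Chap.~5]{Lothaire}).
Siromoney et al.~\cite{Siromoney94} carried this theorem over to
$\omega$-words.  Their result was later extended to more general orderings
by Burcroff and Winsor~\cite{BW19} and by Postic and Zamboni~\cite{PZ19}.

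Beyond length~$\omega$, a non-increasing factorization need not exist.
Boasson and Carton~\cite{BC15,BC20} found the appropriate weaker condition,
which they called being \emph{densely non-increasing}, and they proved
existence and uniqueness for all words of countable ordinal length.  Their
proof, the only one known to us, rests on closure properties.  They show
that $u^\alpha v$ is prime when $u \ltlex v$ are prime, and that a limit of
prime words is prime.  Existence is then obtained by merging factors, either
with Zorn's lemma or by a transfinite induction which follows the
factorizations of longer and longer prefixes.  Uniqueness has a separate
proof, which identifies the first factor as the longest prime prefix.

Our aim is to reach the same theorem without merging any factors.  Let us
say that a word~$u$ \emph{dominates} a word~$x$ if $x \lelex u^\alpha$ for
some ordinal~$\alpha$.  The proof consists of two statements.
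\begin{itemize}
\item The shortest prefix of a non-empty word~$x$ that dominates~$x$ is the
  longest prime prefix of~$x$ (Proposition~\ref{pro:head}).
\item A sequence of prime words is densely non-increasing if and only if
  each term dominates the product of the sequence from that term on
  (Proposition~\ref{pro:dense}).
\end{itemize}
Together they say that being a prime factorization is the same as obeying a
certain transfinite recursion, which has exactly one solution.  Since we ask
for a \emph{shortest} prefix, the well-ordering of positions supplies each
factor directly.  Closure properties, Cantor normal forms, Zorn's lemma and
limits of factorizations are not needed, and neither is countability.

The rule that selects the factors has a finite ancestor.  Ufnarovskij
\cite{Ufnarovskij95} characterized finite Lyndon words by the
$\omega$-powers of their prefixes.  Motivated by this, Dolce, Restivo and
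Reutenauer~\cite[Thm~23]{DRR19} showed, starting from the factorization of a
finite word~$x$, that its first factor is the shortest non-empty prefix~$p$
such that $p^\omega \gelex x^\omega$.  This fails as it stands for
transfinite words: for $x = a^{\omega+1}$ it selects~$a^\omega$, which is
not prime.  We allow all ordinal exponents, and we use the rule to construct
the factorization.  The new point to be handled is that $ux = x$ may hold
whether or not $u$ dominates~$x$.  Our three lemmas are elementary and have
close relatives in the literature.  These are indicated along the way, but
no result from the cited papers is assumed.

Section~\ref{sec:preliminaries} fixes the notation.
Section~\ref{sec:prime} deals with prime words and proves the first of the
two statements above.  Section~\ref{sec:factorization} proves the second one
and the theorem.

\section{Preliminaries}\label{sec:preliminaries}

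This section collects the standard facts about ordinals and words on which
the proof relies.

\subsection{Ordinals}

Greek letters stand for ordinals, which are not assumed to be countable.
Their arithmetic can be found in~\cite{Rosenstein82}.  We use that
$\beta \le \alpha+\beta$, that $\beta \le \alpha\cdot\beta$ for
$\alpha \ge 1$, and that $n\cdot\omega = \omega$ for $1 \le n < \omega$.
The sum $1+\alpha$ equals $\alpha+1$ if $\alpha$ is finite and
equals~$\alpha$ otherwise.

\subsection{Words}

The alphabet is any linearly ordered set.  In examples it consists of two
letters $a < b$.  A \emph{word}~$x$ is a sequence of letters indexed by an
ordinal, its \emph{length}~$|x|$.  The concatenation of a sequence
$(u_\beta)_{\beta<\alpha}$ of words is written
$\prod_{\beta<\alpha} u_\beta$.  When all terms are equal to~$u$, it is the
\emph{power}~$u^\alpha$, of length $|u|\cdot\alpha$.  Powers obey the rules
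$u^\alpha u^\beta = u^{\alpha+\beta}$ and
$(u^\alpha)^\beta = u^{\alpha\cdot\beta}$.

If $x = pz$, then $p$ is a \emph{prefix} and $z$ is a \emph{suffix} of~$x$.
They are \emph{proper} when both $p$ and~$z$ are non-empty.  A proper prefix
is always shorter than~$x$, whereas a proper suffix can be $x$ itself, as in
$a^\omega = a\,a^\omega$.

We write $x \ltstr y$ if $x$ and~$y$ differ at some position common to both
and $x$ has the smaller letter at the first such position.  We write
$x \lelex y$ if $x$ is a prefix of~$y$ or $x \ltstr y$.  This
\emph{lexicographic ordering} is linear, and its strict version is denoted
by~$\ltlex$.  For all words $x,y,s,t$, the definition gives
\[
  x \lelex y \iff sx \lelex sy
  \qquad\text{and}\qquad
  x \ltstr y \implies xs \ltstr yt .
\]
In particular, $sx = sy$ implies $x = y$.  These rules are used freely.

Finally, any word~$x$ can be \emph{divided} by a non-empty word~$u$, that
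is, written as $x = u^\alpha r$ where $u$ is not a prefix of~$r$.  Indeed,
since $|u^\beta| \ge \beta$, there is a least~$\beta$ such that $u^\beta$ is
not a prefix of~$x$.  It is neither zero nor a limit, and we take $\alpha$
to be its predecessor.

\section{Prime words}\label{sec:prime}

In this section, we attach to each non-empty word the prime prefix that
will be its first factor.  A non-empty word is \emph{primitive} if it is not
a power of one of its proper prefixes.  The following definition is that of
Boasson and Carton.

\begin{defi}
  A non-empty word~$u$ is \emph{prime} if it is primitive and $u \lelex z$
  holds for each non-empty suffix~$z$ of~$u$.
\end{defi}

The whole proof is built on the next notion.

\begin{defi}
  A non-empty word~$u$ \emph{dominates} a word~$x$ if $x \lelex u^\alpha$
  for some ordinal~$\alpha$.  The \emph{head} of a non-empty word~$x$ is
  the shortest non-empty prefix of~$x$ that dominates~$x$.
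\end{defi}

The head exists because $x$ dominates itself and lengths are ordinals.

\begin{exa}
  The head of $abaab$ is~$ab$, since $abaab \ltlex (ab)^2$ while all powers
  of~$a$ are smaller than $abaab$.  The head of~$a^{\omega+1}$ is~$a$.  The
  word $a^\omega b$ is prime.  It is its own head, and it is also the head
  of $(a^\omega b)^\omega a^\omega$.
\end{exa}

\subsection{Properties of dominating words}

The first lemma tells in which direction a word~$x$ moves when $u$ is put in
front of it.  For a finite word~$u$ and an $\omega$-word~$x$, this
comparison appears in \cite{BW19} and~\cite{PZ19}.

\begin{lem}\label{lem:compare}
  Let $x = u^\alpha r$ be the division of a word~$x$ by a non-empty
  word~$u$.  If $u$ dominates~$x$, then $r \ltlex u$ and $x \lelex ux$.
  If it does not, then $ux \lelex x$.
\end{lem}
\begin{proof}
  As $u$ is not a prefix of~$r$, either $r \ltlex u$ or $u \ltstr r$.  In
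  the first case $x \ltlex u^{\alpha+1}$, so $u$ dominates~$x$, and
  moreover $r \ltlex ur$.  In the second case $u^{\alpha+1} \ltstr x$, so
  every power of~$u$ is smaller than~$x$, and moreover $ur \ltlex r$.

  It remains to compare $x = u^\alpha r$ with $ux = u^{1+\alpha}r$.  If
  $\alpha$ is infinite, they are equal.  If $\alpha$ is finite, then
  $ux = u^\alpha ur$, and they compare as $r$ and~$ur$ do.
\end{proof}

Note that neither comparison of $x$ with~$ux$ can be made strict.  The
letter~$a$ dominates $a^\omega$ and does not dominate~$a^\omega b$, and yet
both words satisfy $ax = x$.

\subsection{Properties of prime words}

A prime word is never dominated by a smaller word.  When the smaller word is
prime too, this is part of~\cite[Cor.~3.6]{BC20}, where it is also obtained
by division.

\begin{lem}\label{lem:powers}
  If $v$ is prime and $u$ is a non-empty word such that $u \ltlex v$, then
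  $u^\beta \ltlex v$ for every ordinal~$\beta$.
\end{lem}
\begin{proof}
  Otherwise $u$ dominates~$v$, and Lemma~\ref{lem:compare} gives
  $v = u^\alpha r$ with $r \ltlex u \ltlex v$.  Since $v$ is prime, its
  suffix~$r$ must be empty.  Thus $v = u^\alpha$ with $u \neq v$, although
  $v$ is primitive.
\end{proof}

We now come to the main step of the proof.

\begin{prop}\label{pro:head}
  The head of a non-empty word~$x$ is the longest prime prefix of~$x$.  It
  is therefore the only prime prefix of~$x$ that dominates~$x$.
\end{prop}
\begin{proof}
  Let $u$ be the head of~$x$, and let $\alpha$ be such that
  $x \lelex u^\alpha$.  No proper prefix~$p$ of~$u$ dominates~$x$.  For
  such a prefix, it follows that
  \begin{equation}\label{eq:nopower}
    p^\beta \neq u^\gamma \qquad \text{for all } \beta,\gamma \ge 1,
  \end{equation}
  since equality would give
  $x \lelex u^\alpha \lelex u^{\gamma\cdot\alpha} = p^{\beta\cdot\alpha}$.
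  The case $\gamma = 1$ says that $u$ is primitive.

  Suppose that $u = pz$ where $z$ is non-empty and $z \ltlex u$.  Then $p$
  is a proper prefix of~$u$, so that $px \lelex x$ by
  Lemma~\ref{lem:compare}.  We also have $zx \lelex x$: either $z$ is a
  proper prefix of~$u$ and the same reason applies, or $z \ltstr u$ and
  then $zx \ltstr x$.  Since $u$ dominates~$x$, the same lemma yields
  \[
    x \lelex ux = pzx \lelex px \lelex x .
  \]
  Hence $x = ux = px$.  By iteration, both $u^\omega$ and~$p^\omega$ are
  prefixes of~$x$.  They are distinct by~\eqref{eq:nopower}, so
  $|p|\cdot\omega < |u|\cdot\omega$.  This rules out $|u| \le |p|\cdot n$
  for each positive integer~$n$, because $n\cdot\omega = \omega$.
  Therefore $p^\omega$ is a prefix of~$u$.  But then $pu = u = pz$, whence
  $z = u$, a contradiction.  This proves that $u$ is prime.

  If $x$ had a prime prefix~$v$ longer than~$u$, Lemma~\ref{lem:powers}
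  would give $u^\alpha \ltlex v \lelex x$, against the choice of~$\alpha$.
  Finally, a prime prefix that dominates~$x$ can be neither longer nor
  shorter than~$u$.
\end{proof}

\section{Factorization in prime words}\label{sec:factorization}

In this section, we state the theorem and show that the factors it speaks of
are the successive heads of the word.  We first recall the condition that
Boasson and Carton put on the sequence of factors.

\begin{defi}
  A sequence $(u_\beta)_{\beta<\alpha}$ of words is \emph{densely
  non-increasing} if every interval $[\gamma,\gamma')$, with
  $\gamma < \gamma' \le \alpha$, on which it is not constant contains two
  indices $\beta < \beta'$ such that $u_\beta \gtlex u_{\beta'}$.  A
  densely non-increasing sequence of prime words whose product is~$x$ is
  called a \emph{prime factorization} of~$x$.
\end{defi}

\begin{thm}\label{thm:main}
  Every word has exactly one prime factorization.
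\end{thm}

A factorization of~$x$ into non-empty words has length at most~$|x|$, so it
is countable when $x$ is.  For countable words over a finite alphabet, the
statement is thus exactly~\cite[Thm~4.3]{BC20}.

\begin{exa}
  The word $(aba^2ba^3b\cdots)\,b$, of length $\omega+1$, is taken
  from~\cite{BC20}.  Its prime factors are $ab, a^2b, a^3b, \ldots$
  followed by~$b$, which is greater than all the others.  Each of them
  dominates the suffix that it begins, as
  $a^nba^{n+1}b\cdots \ltlex (a^nb)^2$ and $b \lelex b$.
\end{exa}

We first show that the property seen in this example characterizes densely
non-increasing sequences of prime words.  Existence and uniqueness then take
a few lines each.

\subsection{Properties of densely non-increasing sequences}

Let $(u_\beta)_{\beta<\alpha}$ be a sequence of words.  For
$\gamma < \alpha$, its \emph{tail} at~$\gamma$ is the word
$x_\gamma = \prod_{\gamma\le\beta<\alpha} u_\beta$.  We let $\gamma^*$ be
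the least index $\beta > \gamma$ such that $u_\beta \neq u_\gamma$, if there
is one.  The next lemma, a variant of~\cite[Prop.~4.2]{BC20}, merely
rephrases the definition.

\begin{lem}\label{lem:change}
  The sequence is densely non-increasing if and only if
  $u_{\gamma^*} \ltlex u_\gamma$ whenever $\gamma^*$ exists.
\end{lem}
\begin{proof}
  On the interval $[\gamma,\gamma^*+1)$, the sequence is not constant and
  all terms but the last are equal to~$u_\gamma$.  The condition is
  therefore necessary.  It is sufficient because an interval
  $[\gamma,\gamma')$ on which the sequence is not constant contains both
  $\gamma$ and~$\gamma^*$.
\end{proof}

In one direction of the following proposition, the induction bears on the
length of a factor and not on its index.  The underlying fact, that prefixes
cannot get shorter forever, also serves in the uniqueness proof
of~\cite{BC20}.

\begin{prop}\label{pro:dense}
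  A sequence $(u_\beta)_{\beta<\alpha}$ of prime words is densely
  non-increasing if and only if $u_\gamma$ dominates the tail~$x_\gamma$
  for every $\gamma < \alpha$.
\end{prop}
\begin{proof}
  When $\gamma^*$ exists, we abbreviate $u = u_\gamma$, $v = u_{\gamma^*}$
  and $y = x_{\gamma^*}$.  Then $v$ is a prefix of~$y$, and
  $x_\gamma = u^\delta y$ for some ordinal~$\delta$.

  Suppose first that each term dominates its tail, and let $\gamma$ be such
  that $\gamma^*$ exists.  For some~$\eta$, we have
  $u^\delta y \lelex u^\eta \lelex u^{\delta+\eta}$, and hence
  $v \lelex y \lelex u^\eta$.  By Lemma~\ref{lem:powers}, this excludes
  $u \ltlex v$.  As $u \neq v$, we get $v \ltlex u$, and
  Lemma~\ref{lem:change} applies.

  Suppose now that the sequence is densely non-increasing.  We show by
  induction on the ordinal~$|u_\gamma|$ that $u_\gamma$
  dominates~$x_\gamma$.  If $\gamma^*$ does not exist, $x_\gamma$ is a
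  power of~$u_\gamma$ and we are done.  Otherwise $v \ltlex u$ by
  Lemma~\ref{lem:change}, and we claim that $y \ltlex u$.  This is clear if
  $v \ltstr u$.  If not, $v$ is a proper prefix of~$u$, so $v$
  dominates~$y$ by the induction hypothesis.  Then $y \lelex v^\eta$ for
  some~$\eta$, and $v^\eta \ltlex u$ by Lemma~\ref{lem:powers} since $u$ is
  prime.  The claim follows, and it gives
  $x_\gamma = u^\delta y \ltlex u^{\delta+1}$.
\end{proof}

\subsection{Existence of the factorization}

Let $x$ be a word.  We define words~$u_\gamma$ by transfinite recursion, in
such a way that the product of those already defined is a prefix of~$x$.  At
stage~$\gamma$, write
\begin{equation}\label{eq:rest}
  x = \Bigl(\prod_{\beta<\gamma} u_\beta\Bigr)\, x_\gamma .
\end{equation}
If $x_\gamma$ is empty, stop.  If not, let $u_\gamma$ be the head
of~$x_\gamma$.  The product remains a prefix of~$x$, at successor stages
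because $u_\gamma$ is a prefix of~$x_\gamma$, and at limit stages because a
union of prefixes is a prefix.  Heads are non-empty, so the recursion stops
at some stage $\alpha \le |x|$.  Then $x = \prod_{\beta<\alpha} u_\beta$,
and cancellation in~\eqref{eq:rest} shows that the words~$x_\gamma$ are the
tails of this sequence.  Each $u_\gamma$ dominates~$x_\gamma$ and is prime
by Proposition~\ref{pro:head}.  By Proposition~\ref{pro:dense}, the sequence
is a prime factorization of~$x$.

\subsection{Uniqueness of the factorization}

Consider any prime factorization of~$x$.  Each of its terms is a prime
prefix of the corresponding tail, and it dominates this tail by
Proposition~\ref{pro:dense}.  By Proposition~\ref{pro:head}, it is the head
of this tail.  The tails are non-empty and satisfy~\eqref{eq:rest}, so the
factorization obeys the recursion above and ends when the recursion does.
By induction on the index, it is the sequence just constructed.  The proof
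of Theorem~\ref{thm:main} is complete. \qed

\section*{Conclusion}

We close with two by-products of Proposition~\ref{pro:head}.  First, a
non-empty word is prime if and only if it is its own head, that is, if and
only if none of its proper prefixes dominates it.  This is a transfinite
form of Ufnarovskij's characterization of Lyndon words.  Second, every
non-empty word has a longest prime prefix, so a word that is the union of
its prime prefixes is itself prime.  The closure of prime words under
limits~\cite[Prop.~3.9]{BC20}, an ingredient of the original proof, is thus
a consequence of the present one.

We have not touched the results of the appendices of~\cite{BC20}, which
describe and compute the factorization of a rational word.  Whether
searching for heads also leads to a simpler algorithm for these words is
left open.

\begin{thebibliography}{99}

\bibitem{BC15}
L.~Boasson and O.~Carton.
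Transfinite Lyndon words.
In \emph{Developments in Language Theory}, Lecture Notes in Comput.
Sci.~9168, pages 179--190. Springer, 2015.

\bibitem{BC20}
L.~Boasson and O.~Carton.
Transfinite Lyndon words.
\emph{Log. Methods Comput. Sci.}, 16(4):9:1--9:38, 2020.
arXiv:1809.09033.

\bibitem{BW19}
A.~Burcroff and E.~Winsor.
Generalized Lyndon factorizations of infinite words.
arXiv:1905.04746, 2019.

\bibitem{CFL58}
K.-T. Chen, R.~H. Fox, and R.~C. Lyndon.
Free differential calculus, IV.
\emph{Ann. of Math.}, 68:81--95, 1958.

\bibitem{DRR19}
F.~Dolce, A.~Restivo, and C.~Reutenauer.
Some variations on Lyndon words.
arXiv:1904.00954, 2019.

\bibitem{Lothaire}
M.~Lothaire.
\emph{Combinatorics on Words}.
Cambridge University Press, 1997.

\bibitem{Lyndon54}
R.~C. Lyndon.
On Burnside's problem.
\emph{Trans. Amer. Math. Soc.}, 77:202--215, 1954.

\bibitem{PZ19}
M.~Postic and L.~Q. Zamboni.
$\omega$-Lyndon words.
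arXiv:1907.01072, 2019.

\bibitem{Rosenstein82}
J.~G. Rosenstein.
\emph{Linear Orderings}.
Academic Press, 1982.

\bibitem{Siromoney94}
R.~Siromoney, L.~Mathew, V.~R. Dare, and K.~G. Subramanian.
Infinite Lyndon words.
\emph{Inform. Process. Lett.}, 50:101--104, 1994.

\bibitem{Ufnarovskij95}
V.~A. Ufnarovskij.
Combinatorial and asymptotic methods in algebra.
In \emph{Algebra VI}, Encyclopaedia Math. Sci.~57. Springer, 1995.

\end{thebibliography}

\end{document}
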